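\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathcal E}
\def\Q{\mathcal Q}
\def\O{\mathcal O}
\def\dG{\mathrm d\Gamma}

\title{The Painlev\'e II hierarchy and the largest rapidities\\ of the interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher order Tracy--Widom distributions describe the largest momentum of free fermions. We prove that they persist in a strongly interacting system. We take the ground state of the Lieb--Liniger gas, at any density and any repulsive coupling, and imprint on it a macroscopic velocity profile whose maximum has order $2n$. The largest rapidities then converge to the higher order Airy point process, and the law of the largest one is given by the $n$-th equation of the Painlev\'e II hierarchy. The interaction affects only the position of the edge and, through the Luttinger parameter, the scale. A generic profile gives the Tracy--Widom distribution. The proof rests on an exact locality property of the conserved charges.
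\end{abstract}

\section{Introduction}

We consider $N$ bosons on the circle $\T=\R/L\mathbb Z$, with the Lieb--Liniger Hamiltonian \cite{LL}
\begin{equation}
H=-\sum_{j=1}^N\partial_{j}^2+2c\sum_{i<j}\delta(x_i-x_j).
\end{equation}
The coupling $c>0$ and the density $D=N/L$ are fixed, and $L\to\infty$. For each set of quantum numbers $I=\{I_1<\dots<I_N\}\subset\mathbb Z+\frac{N+1}2$, the Bethe equations
\begin{equation}\label{bethe}
L\lambda_j+\sum_{k=1}^N\theta(\lambda_j-\lambda_k)=2\pi I_j,\qquad \theta(t)=2\arctan (t/c),
\end{equation}
have a unique real solution $\lambda_1<\dots<\lambda_N$, the \emph{rapidities} \cite{YY}. Let
\begin{equation}\label{psi}
\psi_\lambda(x)=\sum_{\sigma\in S_N}\prod_{j<k}\Big(1-\frac{ic}{\lambda_{\sigma(k)}-\lambda_{\sigma(j)}}\Big)\e^{i\sum_j\lambda_{\sigma(j)}x_j},
\end{equation}
and let $\Psi_I$ be the symmetric unit vector of $L^2(\T^N)$ which is a positive multiple of $\psi_\lambda$ on $\Omega=\{0<x_1<\dots<x_N<L\}$. It is an eigenfunction of $H$ with energy $\sum\lambda_j^2$ and momentum $P_I=\sum\lambda_j=\frac{2\pi}L\sum I_j$. The $\Psi_I$ form an orthonormal basis of the symmetric subspace \cite{Dorlas}. The ground state $\Psi_0$ corresponds to $I^0_j=j-\frac{N+1}2$.

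In a normalized state $\Phi$, the rapidities form a point process in which $I$ has probability $|\langle\Psi_I,\Phi\rangle|^2$. Its law is invariant under the time evolution. For $c=\infty$ the rapidities are the momenta of free fermions. For finite $c$ they take over that role: they are what a one-dimensional time of flight experiment measures \cite{CGK,Wilson}. We study them in the states
\begin{equation}
U_g\Psi_0,\qquad U_g=\e^{iV_g},\qquad V_g=\sum_{j=1}^Ng(x_j),
\end{equation}
with $g$ smooth and real on $\T$. Such a state results from switching on an external potential for a short time (a \emph{kick}, or phase imprint). The kick adds $g'(x)$ to the momentum of a particle at $x$.

Two constants of the ground state enter our results. There are a unique $\lambda_F>0$ and a unique positive even function $\rho$ on $[-\lambda_F,\lambda_F]$ such that \cite{LL}
\begin{equation}\label{lieb}
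2\pi\rho(t)=1+\int_{-\lambda_F}^{\lambda_F}\theta'(t-s)\rho(s)\,\d s,\qquad \int_{-\lambda_F}^{\lambda_F}\rho(s)\,\d s=D .
\end{equation}
We set $Z=2\pi\rho(\lambda_F)>1$. The number $Z^2$ is the Luttinger parameter of the gas \cite{KBI}.

\medskip
The limit processes are defined as follows. For $n\ge1$ and $\tau_1,\dots,\tau_{n-1}\in\R$, let
\begin{gather}
W(x)=x^{2n}+\sum_{j=1}^{n-1}(-1)^{n+j}\tau_jx^{2j},\qquad
\varphi(s)=\frac1{2\pi}\int_\R \e^{i\left(sx+\int_0^xW\right)}\d x,\\
K(s,s')=\int_0^\infty\varphi(s+t)\varphi(s'+t)\,\d t,\qquad F(s;\varrho)=\det\big(1-\varrho\,\mathcal K|_{[s,+\infty)}\big),\label{kernel}
\end{gather}
where $\mathcal K$ is the operator with kernel $K$. For $n=1$, $K$ is the Airy kernel and $F(s;1)$ is the Tracy--Widom distribution \cite{TW}. Le Doussal, Majumdar and Schehr \cite{LMS} found the kernels with $n\geq2$ and $\tau=0$ for the momenta of free fermions in flat traps. Cafasso, Claeys and Girotti \cite[Theorem 1.1 and Appendix A]{CCG} proved that $\mathcal K$ is a projection, which defines a determinantal point process $\zeta_1>\zeta_2>\cdots$, and that for $0<\varrho\le1$
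\begin{equation}\label{ccg}
F(s;\varrho)=\exp\Big\{-\int_s^{\infty}(x-s)\,q^2\big((-1)^{n+1}x;\varrho\big)\,\d x\Big\}.
\end{equation}
Here $q$ is a real solution, without real poles, of the homogeneous equation of order $2n$ in the Painlev\'e II hierarchy with parameters $\tau_j$.

The authors of \cite{LMS} asked in which other physical systems these laws occur. They were subsequently obtained for multicritical Schur measures \cite{BBW,KZ}, which are again free fermions. In our language, they are kicked Fermi seas with $c=\infty$. Our main result shows that free fermions are not needed.

\begin{theorem}\label{thm1}
Let $c,D>0$ and $n\ge1$. Let $g_0$ be a smooth real function on $\R/\mathbb Z$ such that $g_0'$ attains its maximum only at $0$, with
\[g_0'(y)=b-ay^{2n}+\O(y^{2n+1}),\qquad a>0.\]
Consider the state $U_g\Psi_0$ with $g(x)=Lg_0(x/L)$, and set
\begin{equation}
s_j=a^{-\frac1{2n+1}}(ZL)^{\frac{2n}{2n+1}}\big(\lambda_{N+1-j}-\lambda_F-b\big).
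\end{equation}
For every $k$, as $L\to\infty$, the vector $(s_1,\dots,s_k)$ converges in distribution to $(\zeta_1,\dots,\zeta_k)$ with $\tau_1=\dots=\tau_{n-1}=0$. In particular, $\mathbb P(s_1\le s)\to F(s;1)$.
\end{theorem}

The parameters $\tau_j$ appear if the profile is allowed to depend on $L$.

\begin{theorem}\label{thm2}
Let $c,D>0$, $n\ge1$ and $\tau_1,\dots,\tau_{n-1}\in\R$. Let $\ell\asymp L^{\frac{2n}{2n+1}}$ and $\Lambda=L/\ell$. Suppose that the smooth real functions $g_L$ on $\T$ and the numbers $b_L$ are such that
\[W_L(x)=Z\ell\,\big(b_L-g_L'(\ell x)\big),\qquad |x|\le\Lambda/2,\]
converges locally uniformly to $W$ and satisfies
\begin{equation}\label{hyp}
W_L(x)\ge C^{-1}x^{2n}-C,\qquad |W_L^{(k)}(x)|\le C_k(1+|x|)^{2n-k}\quad(k\ge0).
\end{equation}
In the state $U_{g_L}\Psi_0$, set $s_j=Z\ell(\lambda_{N+1-j}-\lambda_F-b_L)$. Then $(s_1,\dots,s_k)$ converges in distribution to $(\zeta_1,\dots,\zeta_k)$ for every $k$, and for $0<\varrho\le1$
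\begin{equation}\label{thin}
\lim_{L\to\infty}\mathbb E\,(1-\varrho)^{\#\{j:\,s_j>s\}}=\exp\Big\{-\int_s^{\infty}(x-s)\,q^2\big((-1)^{n+1}x;\varrho\big)\,\d x\Big\}.
\end{equation}
\end{theorem}

Theorem \ref{thm1} is the special case $\ell^{2n+1}=L^{2n}/(Za)$. Every value of $\tau$ is attained by taking $W_L(x)=W(\frac\Lambda\pi\sin\frac{\pi x}\Lambda)$, with $b_L$ chosen so that $g_L'$ has mean zero. The expectation in \eqref{thin} is the probability that a detector of efficiency $\varrho$ records nothing beyond $s$. All the Painlev\'e transcendents constructed in \cite{CCG} therefore occur in the interacting gas, at every coupling.

\begin{remark}
To our knowledge, Theorem \ref{thm1} is new even for $n=1$. The closest earlier work is the following. St\'ephan \cite{Stephan} argued that the \emph{positions} at the boundary of an interacting cloud have Tracy--Widom statistics, because the gas is dilute there. In our setting the gas has density $D$ everywhere, and the largest rapidities originate in the strongly correlated bulk. Quantum generalized hydrodynamics \cite{RCDD} predicts Gaussian fluctuations of a deformed Fermi contour, and Airy behavior near its extremal points is known for free fermions \cite{BG}. The idea that fermionic quasiparticles describe the neighborhood of the Fermi points comes from nonlinear Luttinger liquid theory \cite{IG}. Its counterpart for individual form factors of low-lying Bethe states is in \cite{KKMST,KM}. The state in Theorem \ref{thm1} lies far outside that regime, since its excitation energy is of order $L$.
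\end{remark}

\begin{remark}
We treat the kicked ground state, which is the interacting analogue of the Schur measures in \cite{BBW}. We expect the same limit laws for the ground state in a static flat trap, the setting of \cite{LMS}, but we do not prove this.
\end{remark}

The paper is organized as follows. Section \ref{sec2} collects estimates on Bethe states and on the energy created by a weak kick. In Section \ref{sec3} we show that the operator $\sum_jf(\lambda_j)$ has strictly finite range if $f$ is band-limited. This lets us cut a macroscopic kick into weak ones. In Section \ref{sec4} we use Slavnov's formula to show, with an error bound in operator norm, that a weak kick acts on the quantum numbers as it would on free fermions, with $g$ replaced by $Zg$. In Section \ref{sec5} we show that only the slice containing the maximum of the profile contributes, and we compute its limit.

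Throughout, $L$ is large, $C$ denotes constants independent of $L$, and $\O(L^{-\infty})$ means $\O(L^{-k})$ for every $k$.

\section{Bethe states of low energy}\label{sec2}

Let $E_0$ be the ground state energy and $\E=H-E_0$. We write $\E_I$ for the eigenvalue of $\E$ on $\Psi_I$, and $\Pi_E$ for the spectral projection of $\E$ on $[0,E]$. The \emph{level} of $I$ is $|I|=\sum_j|I_j-I^0_j|$. We denote by $\mathsf P_M$ the projection onto the span of the $\Psi_I$ with $|I|\le M$, and we say that vectors in its range have level at most $M$.

\subsection{Rapidities and quantum numbers}

Define the counting functions
\[\xi_I(t)=Lt+\sum_k\theta(t-\lambda_k),\qquad \xi_\infty(t)=t+\int_{-\lambda_F}^{\lambda_F}\theta(t-s)\rho(s)\,\d s .\]
By \eqref{lieb}, $\xi_\infty(\pm\lambda_F)=\pm\pi D$ and $\xi_\infty'(\pm\lambda_F)=Z$.

\begin{lemma}\label{lem:bethe}
\begin{itemize}
\item[(a)] For every $I$ we have $|I|\le CL(\E_I+|P_I|)$. If $|I|\le L$, then $\E_I+|P_I|\le C|I|/L$.
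\item[(b)] There is $C_0$ such that, for all $I$ and all $\Delta\ge C_0/L$, at most $C\E_I/\Delta$ rapidities lie in $[\lambda_F+\Delta,\infty)$.
\item[(c)] If $|I|\le L$, then $\xi_I=L\xi_\infty+\O(1)$ and $\xi_I'=L\xi_\infty'+\O(1)$ uniformly on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace $2\pi I_j$ in \eqref{bethe} by $La_j$ with $a\in\R^N$. The left hand side is the gradient of a uniformly convex function, so $\lambda$ is a smooth function of $a$. If $a$ is increasing, subtracting consecutive equations gives
\begin{equation}\label{gaps}
(1+2D/c)^{-1}(a_{j+1}-a_j)\le\lambda_{j+1}-\lambda_j\le a_{j+1}-a_j .
\end{equation}
The Jacobian of $a\mapsto\lambda$ is $S=LG^{-1}$, where $G$ is the Gaudin matrix
\begin{equation}\label{gaudin}
G_{jk}=\delta_{jk}\Big(L+\sum_m\theta'(\lambda_j-\lambda_m)\Big)-\theta'(\lambda_j-\lambda_k).
\end{equation}
Put $\omega=4D/c$ and $\mathcal M=1+\omega-G/L$. This matrix is symmetric, with nonnegative entries and row sums $\omega$, and $S=\sum_{k\ge0}(1+\omega)^{-k-1}\mathcal M^k$. Hence $S$ is doubly stochastic, and $a\mapsto\lambda$ is $1$-Lipschitz for the $\ell^1$ and $\ell^\infty$ norms.

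Let $\lambda$ be increasing. The vector $\mathcal M\mathbf 1_{\{j>m\}}$ has entries
\[\frac1L\sum_{k>m}\theta'(\lambda_j-\lambda_k)\le\frac\omega2\quad(j\le m),\qquad \omega-\frac1L\sum_{k\le m}\theta'(\lambda_j-\lambda_k)\ge\frac\omega2\quad(j>m).\]
It is nondecreasing, because $\theta'$ is even and decreasing on $[0,\infty)$. So $\mathcal M$ preserves nondecreasing vectors, and
\begin{equation}\label{mono}
S\lambda-(1+\omega)^{-1}\lambda\quad\text{is nondecreasing.}
\end{equation}

The points $\tilde\lambda_j=\xi_\infty^{-1}(2\pi I^0_j/L)$ are quantiles of $\rho$. Thus $\sum_jf(\tilde\lambda_j)=L\int f\rho+\O(\operatorname{Var}f)$ for $f$ of bounded variation. In particular $\tilde\lambda$ corresponds to $a=a^0+\O(1/L)$, where $a^0=2\pi I^0/L$. The ground state rapidities therefore satisfy $\lambda^0_j=\tilde\lambda_j+\O(1/L)$. Since $\|\lambda-\lambda^0\|_1\le2\pi|I|/L$, we obtain (c) and the second part of (a).

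Now write $2\pi(I_j-I_j^0)/L=\bar d+d_j$ with $\bar d=P_I/N$. The vector $d$ is nondecreasing and has sum zero. Adding $\bar d$ to all $a_j$ adds $\bar d$ to all $\lambda_j$, and so increases the energy by $N\bar d^2$. Along the segment $a^0+td$, $0\le t\le1$, the derivative of $\sum\lambda_j^2$ is $2S\lambda\cdot d$. By \eqref{gaps} and \eqref{mono}, $S\lambda-C^{-1}a^0$ is nondecreasing, so this derivative is at least $2C^{-1}a^0\cdot d$. Moreover,
\[a^0\cdot d=\frac\pi L\sum_m(d_{m+1}-d_m)\,m(N-m)\ge\frac{\pi D}2\|d\|_1 .\]
We conclude that
\begin{equation}\label{coercive}
\E_I\ge N\bar d^2+C^{-1}\|d\|_1 ,
\end{equation}
which gives the first part of (a).

For (b), choose $C_0$ such that $\lambda_N^0\le\lambda_F+\Delta/2$. No $j$ satisfies $\lambda_j^0+\bar d\ge\lambda_F+\frac34\Delta$ unless $\bar d\ge\Delta/4$. In that case, by \eqref{gaps}, at most $CL\bar d\le CN\bar d^2/\Delta$ indices do. Every other $j$ with $\lambda_j\ge\lambda_F+\Delta$ contributes at least $\Delta/4$ to $\|\lambda-\bar d-\lambda^0\|_1\le\|d\|_1$. Now apply \eqref{coercive}.
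\end{proof}

\subsection{The energy created by a kick}

We write $\mathfrak e$ for the quadratic form of $\E$, whose domain consists of the symmetric functions in $H^1(\T^N)$. For an arc $Y$, let $N_Y$ be the number of particles in $Y$, and let
\[e_\Phi(Y)=\sum_j\int\mathbf 1_Y(x_j)|\partial_j\Phi|^2+2c\sum_{i<j}\int\mathbf 1_Y(x_i)\delta(x_i-x_j)|\Phi|^2 .\]
For an increasing diffeomorphism $\phi$ of $\T$, define $\Phi^\phi(\phi(x_1),\dots,\phi(x_N))=\Phi(x)\prod_j\phi'(x_j)^{-1/2}$. The map $\Phi\mapsto\Phi^\phi$ is unitary, and
\begin{equation}\label{diffeo}
\langle\Phi^\phi,H\Phi^\phi\rangle=\sum_j\int\frac{\big|\partial_j\Phi-\frac{\phi''}{2\phi'}(x_j)\Phi\big|^2}{\phi'(x_j)^2}+2c\sum_{i<j}\int\frac{\delta(x_i-x_j)|\Phi|^2}{\phi'(x_i)} .
\end{equation}

\begin{lemma}\label{lem:local}
If $Y$ has length at most $1$, then $e_\Phi(Y)+\|N_Y\Phi\|^2\le C(\|\Phi\|^2+\mathfrak e(\Phi))$.
\end{lemma}

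\begin{proof}
Two particles in an interval of length $l\le1$ with Neumann conditions have energy at least $1/(Cl)$. This follows by scaling, since the lowest eigenvalue is positive and concave in the coupling. On the part of configuration space where $k\ge2$ given particles lie in $Y$, we cut $Y$ into $\lfloor k/2\rfloor$ equal cells. There are at least $k/4$ disjoint pairs of particles that share a cell. Hence
\begin{equation}\label{super}
\|N_Y\Phi\|^2\le C\big(\|\Phi\|^2+e_\Phi(Y)\big).
\end{equation}
Let $m$ be the supremum of $e_\Phi(Y)$ over arcs of length $1$, and let $w$ be a large constant. Take $0\le\chi\le2$ equal to $2$ on $Y$, supported in an arc of length $w$, with $\chi^{(k)}=\O(w^{-k})$. We use \eqref{diffeo} with $\phi'=1+\chi-\frac1L\int\chi$. Expanding the square and integrating the cross term by parts, we get
\[E_0\|\Phi\|^2\le\Big(1+\frac{Cw}L\Big)\langle\Phi,H\Phi\rangle-\frac12e_\Phi(Y)+\frac C{w^2}\langle\Phi,N_{\operatorname{supp}\chi}\Phi\rangle .\]
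We have $E_0\le CL$, and the last term is at most $Cw^{-1}(\|\Phi\|^2+m)$ by \eqref{super}. Thus $m\le C_w(\|\Phi\|^2+\mathfrak e(\Phi))+Cm/w$, and it remains to fix $w$ large.
\end{proof}

Fix a partition of $\T$ into arcs $Y$ with lengths in $[\frac12,1]$, which we call unit arcs. For smooth $v$, set
\[\alpha(v)=\sum_Y\sup_Yv^2,\qquad\beta(v)=\sum_Y\sup_Y\big(v'^2+v''^2+|vv''|+|vv'''|\big).\]
The next lemma is an operator version of the first and third moment sum rules \cite{Puff}. It is essential for Section \ref{sec5} that the exponent $3/2$ is larger than $1$.

\begin{lemma}\label{lem:kick}
Let $v=g'$ and $0<\varepsilon\le1$, and suppose that $\alpha(v)\le\varepsilon$ and $\beta(v)\le\varepsilon^3$. Then
\begin{equation}\label{kick}
\|\E^{3/2}U_g\Pi_\varepsilon\|\le C\varepsilon^{3/2},\qquad \|(1-\Pi_E)V_g\Pi_\varepsilon\|\le C\varepsilon/E\quad(E\ge2\varepsilon).
\end{equation}
\end{lemma}

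\begin{proof}
Let $\mathcal J=-i\sum_j(2v(x_j)\partial_j+v'(x_j))$ and $\mathcal H=\E+\varepsilon$. We have
\[U_{\pm g}^*\,\E\,U_{\pm g}=\E\pm\mathcal J+V_{v^2}\ge0,\]
and $V_{v^2}\le C\varepsilon(1+\E)\le C\mathcal H$ by Lemma \ref{lem:local}. Therefore $\pm\mathcal J\le C\mathcal H$ and $U_g^*\mathcal HU_g\le C\mathcal H$. In particular $\|\mathcal H^{-1/2}\mathcal J\Pi_\varepsilon\|\le C\varepsilon^{1/2}$.

Let $\Phi$ be a unit vector in the range of $\Pi_\varepsilon$. It is a finite combination of Bethe states, hence smooth on each closed ordered sector. We have $\e^{-it\mathcal J}\Phi=\Phi^{\phi_t}$, where $\phi_t$ is the flow of $2v$. This flow preserves the sectors, so $t\mapsto\Phi^{\phi_t}$ is smooth in $H^1$. Consequently
\[\frac12\frac{\d^2}{\d t^2}\Big|_{t=0}\mathfrak e(\Phi^{\phi_t})=\mathfrak e(\mathcal J\Phi)-\operatorname{Re}\langle\mathcal J\Phi,\mathcal J\E\Phi\rangle .\]
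We insert $\log\phi_t'=2tv'+2t^2vv''+\O(t^3)$ in \eqref{diffeo}. By Lemma \ref{lem:local}, the left hand side is $\O(\beta(v))$. The finite number $m=\|\mathcal H^{1/2}\mathcal J\Pi_\varepsilon\|$ thus satisfies
\[m^2\le2\varepsilon\|\mathcal J\Pi_\varepsilon\|^2+C\varepsilon^3,\qquad \|\mathcal J\Pi_\varepsilon\|^2\le m\,\|\mathcal H^{-1/2}\mathcal J\Pi_\varepsilon\|\le C\varepsilon^{1/2}m .\]
It follows that $m\le C\varepsilon^{3/2}$ and $\|\mathcal J\Pi_\varepsilon\|\le C\varepsilon$.

Lemma \ref{lem:local} also gives $\|V_{v^2}\Pi_\varepsilon\|\le C\varepsilon$, and then
\[\mathfrak e(V_{v^2}\Phi)=\operatorname{Re}\langle V_{v^2}\Phi,V_{v^2}\E\Phi\rangle+4\langle\Phi,V_{v^2v'^2}\Phi\rangle\le C\varepsilon^3 .\]
The first estimate in \eqref{kick} follows from
\[\|\mathcal H^{3/2}U_g\Phi\|=\|\mathcal H^{1/2}U_g(\mathcal H+\mathcal J+V_{v^2})\Phi\|\le C\|\mathcal H^{1/2}(\mathcal H+\mathcal J+V_{v^2})\Phi\|.\]
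For the second one, we use $[\E,V_g]=-i\mathcal J$ and
\[(1-\Pi_E)V_g\Pi_\varepsilon=\int_0^\infty\e^{-t\E}(1-\Pi_E)[\E,V_g]\Pi_\varepsilon\,\e^{t\E}\,\d t.\qedhere\]
\end{proof}

\section{Locality of the conserved charges}\label{sec3}

For a bounded function $f$, let $Q_f\Psi_I=\sum_jf(\lambda_j)\Psi_I$. A \emph{profile} is a smooth real function $u$ on $\T$. If $\bar u$ is its mean and $g'=u-\bar u$, we define
\begin{equation}
\Q_f(u)=U_g^*\,Q_{f(\cdot+\bar u)}\,U_g .
\end{equation}
Note that $\|\Q_f(u)\|\le N\sup|f|$. Quasi-locality of the charges $Q_f$ is discussed in \cite{PK}. We need an exact statement, which holds on the whole Hilbert space.

\begin{proposition}\label{prop:four}
Let $0<r<L$ and $f(\lambda)=\int\hat f(t)\e^{it\lambda}\d t$ with $\hat f\in C_c^\infty(-r,r)$. Suppose that on each arc of length $r$, the restrictions of the profiles $u_1,u_2$ equal those of $u_3,u_4$, in one order or the other. Then
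\begin{equation}\label{four}
\Q_f(u_1)+\Q_f(u_2)=\Q_f(u_3)+\Q_f(u_4).
\end{equation}
\end{proposition}

\subsection{The transfer operator}

A \emph{move} is a vector $\eta\in[0,\infty)^N$, of length $|\eta|=\sum\eta_j$. Starting from $x\in\T^N$, its \emph{tracks} are the arcs $[x_j,x_j+\eta_j]$ with $\eta_j>0$. For $\operatorname{Re}z>0$, let
\begin{equation}\label{T}
(T(z)\Phi)(x)=\sum_{S\subset\{1,\dots,N\}}c^{|S|}\int\e^{-z|\eta|}\,\Phi(x+\eta)\prod_{j\in S}\d\eta_j .
\end{equation}
The integral is over the moves with pairwise disjoint tracks such that $0<\eta_j<L$ for $j\in S$ and $\eta_j=0$ otherwise. Up to normalization, this is the transfer matrix of the quantum inverse scattering method \cite{KBI,Gutkin}. We verify its eigenvalues directly.

\begin{lemma}\label{lem:T}
We have
\[T(z)\Psi_I=\bigg(\prod_j\Big(1+\frac c{z-i\lambda_j}\Big)+\e^{-zL}\Big[\prod_j\Big(1-\frac c{z-i\lambda_j}\Big)-1\Big]\bigg)\Psi_I .\]
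\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and extend it by $x_{k+N}=x_k+L$. Suppose that a move takes particle $j$ into $(x_m,x_{m+1})$. The reordered configuration $x'$ then has $x'_k=x_{k+1}$ for $j\le k<m$, and $x_m'\in(x_m,x_{m+1})$. We give $k$ the letter $\mathsf s$ if $x_k'=x_k$, the letter $\mathsf e$ if $x'_k=x_{k+1}$, and the letter $\mathsf i$ otherwise. The moves in \eqref{T} correspond to the cyclic words in which $\mathsf e$ is never followed by $\mathsf s$, with the exception of $\mathsf e^N$. Each letter $\mathsf i$ carries an integration $c\int_{x_k}^{x_{k+1}}\d x_k'$.

Let $\Xi(x')=\e^{-z\sum(x_k'-x_k)}\psi_\lambda(x')$ and $\kappa=\prod_k(i\lambda_k-z)$, so that $\Xi=\kappa^{-1}\partial_1\cdots\partial_N\Xi$. By \eqref{psi}, $(\partial_{k+1}-\partial_k-c)\Xi$ vanishes on the hyperplane $x'_k=x'_{k+1}$. The Bethe equations say that $\psi_\lambda(x_2',\dots,x'_N,x'_1+L)=\psi_\lambda(x')$, so the same holds for $k=N$ with cyclic indices.

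We now perform the integrations. Each of them evaluates $x_k'$ at the left or at the right endpoint of $[x_k,x_{k+1}]$. Fix a choice of endpoints and sum over all compatible words, including $\mathsf e^N$. The result is a product of operators applied to $\kappa^{-1}\Xi$. A left endpoint contributes $\partial_k-c$ and a right endpoint contributes $\partial_k+c$, except that a right endpoint at $k$ followed by a left endpoint at $k+1$ contributes
\[(\partial_k+c)(\partial_{k+1}-c)-\partial_k\partial_{k+1}=c(\partial_{k+1}-\partial_k-c)\qquad\text{at }x_k'=x_{k+1}'.\]
This annihilates $\Xi$. Only the two constant choices of endpoints remain, and they give the two products in the statement. Removing the word $\mathsf e^N$ subtracts $\e^{-zL}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
We use operators of the form $(\mathcal A\Phi)(x)=\int\Phi(x+\eta)\,\mathcal A(x,\d\eta)$, whose kernels are complex measures on moves, dominated by a finite measure independent of $x$. The mass of that measure bounds the operator norm on $L^2$. Kernels are multiplied by performing moves in succession. For $z>0$, the kernel $T(z)-1$ is dominated by a measure of mass $(1+c/z)^N-1$. We fix $z$ so large that the power series of $\mathcal A=\log T(z)$ converges.

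We claim that $\mathcal A(x,\cdot)$ is carried by moves whose tracks have a connected union. Take two points of $\T$, which cut it into open arcs $Y$ and $Y'$. Discarding all moves with a track through one of these points is a multiplicative operation on kernels, because particles only move to the right. It maps $T$ to $T_YT_{Y'}=T_{Y'}T_Y$, where $T_Y$ keeps only the moves with all tracks in $Y$. Hence it maps $\mathcal A$ to $\log T_Y+\log T_{Y'}$, which does not charge moves with tracks in both arcs. The claim follows by letting the two points run over a countable dense set.

Multiplying the kernel $\mathcal A$ by $\e^{-iy|\eta|}$, $y\in\R$, gives $\log T(z+iy)$. The eigenvalue in Lemma \ref{lem:T} is the Laplace transform of a measure on $[0,\infty)$, and the part with the factor $\e^{-zL}$ is supported in $[L,\infty)$. The logarithm of the eigenvalue is therefore the Laplace transform of a measure which equals
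\[\frac{1-\e^{-ct}}t\sum_j\e^{it\lambda_j}\,\d t\qquad\text{on }[0,L).\]
Let $f_+(\lambda)=\int_0^\infty\hat f(t)\e^{it\lambda}\d t$. By Fourier inversion in $y$ and the completeness of the Bethe states, $\Q_{f_+}(u)$ is the restriction to symmetric functions of the operator with kernel
\[\exp\Big(i\sum_j\int_{x_j}^{x_j+\eta_j}u\Big)\;\hat f(|\eta|)\,\frac{|\eta|\,\e^{z|\eta|}}{1-\e^{-c|\eta|}}\;\mathcal A(x,\d\eta).\]
For every move charged by this kernel, all tracks lie in a single arc of length $r$. This proves \eqref{four} for $f_+$. The identity for $f-f_+$ follows by taking adjoints.
\end{proof}

\subsection{Slicing a profile}

Fix a smooth function $\chi$ with $0\le\chi'\le1$, which is the identity on $(-\infty,1]$ and constant on $[2,\infty)$. Let $t_1<\dots<t_m$ and $h_i>0$ be such that the intervals $[t_i-2h_i,t_i+2h_i]$ are disjoint. The functions
\[\chi_i^\pm(t)=t_i\pm h_i\,\chi\big(\pm(t-t_i)/h_i\big)\]
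are a smooth ceiling and a smooth floor near the height $t_i$. We let $\chi_0^-$ be the identity, and we write $\chi_i^\pm u$ for the composition.

\begin{corollary}\label{cor:slice}
Let $0<r<L$ and $m\le L$. Suppose that $|f^{(k)}|\le C_k(rL^{-\delta'})^k$ for some $\delta'>0$ and all $k\ge0$. Suppose also that, for each $i$, no arc of length $r$ contains both a point with $u<t_i-h_i$ and a point with $u>t_i+h_i$. Then, in operator norm,
\begin{equation}\label{slice}
\Q_f(u)=\Q_f(\chi_m^-u)+\sum_{i=1}^m\Big[\Q_f(\chi_i^+\chi_{i-1}^-u)-\Q_f(\chi_i^+\chi_i^-u)\Big]+\O(L^{-\infty}).
\end{equation}
\end{corollary}

\begin{proof}
Convolve $f$ with a kernel of width $1/r$ whose Fourier transform is smooth, supported in $(-r,r)$, and equal to $1$ near $0$. This changes $f$ by $\O(L^{-\infty})$ uniformly. The new function is a bounded pointwise limit of functions as in Proposition \ref{prop:four}, so \eqref{four} holds for it.

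Let $w=\chi_{i-1}^-u$, so that $\chi_i^-w=\chi_i^-u$. On an arc of length $r$, either $w\le t_i+h_i$ or $w\ge t_i-h_i$. In the first case $\chi_i^+w=w$ and $\chi_i^+\chi_i^-w=\chi_i^-w$. In the second case $\chi_i^-w=w$ and $\chi_i^+\chi_i^-w=\chi_i^+w$. Hence
\[\Q_f(w)+\Q_f(\chi_i^+\chi_i^-w)=\Q_f(\chi_i^+w)+\Q_f(\chi_i^-w),\]
and we sum over $i$.
\end{proof}

\section{Free fermion approximation near the Fermi points}\label{sec4}

We identify $\Psi_I$ with the Slater determinant $e_{I_1}\wedge\dots\wedge e_{I_N}$, where $e_a(x)=L^{-1/2}\e^{2\pi iax/L}$. For a one-particle operator $y$, we write $\dG(y)$ for the sum of its actions on the $N$ factors. For $g$ with mean zero, the free counterparts of $V_g$ and $U_g$ are
\[V_g^0=Z\,\dG(g),\qquad U_g^0=\e^{iV^0_g}.\]

\subsection{Matrix elements of the density}

\begin{proposition}\label{prop:boson}
If $g$ has mean zero and $2\le M\le L^{2/5}$, then
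\[\|\mathsf P_M(V_g-V_g^0)\mathsf P_M\|\le C\|g'\|_{L^1}\,M^{5/2}L^{-1}\log^2L .\]
\end{proposition}

We use Slavnov's formula \cite{Slavnov,KBI}. If $\lambda$ solves \eqref{bethe} and $\mu_1<\dots<\mu_N$ are arbitrary, then
\begin{equation}\label{slavnov}
\int_\Omega\overline{\psi_\mu}\,\psi_\lambda=\frac{(-1)^{N(N-1)/2}}{\prod_{j<k}(\lambda_k-\lambda_j)(\mu_k-\mu_j)}\det\Bigg[\frac{\e^{-i\mu_kL}\prod_{m\ne j}(\mu_k-\lambda_m+ic)-\prod_{m\ne j}(\mu_k-\lambda_m-ic)}{i(\lambda_j-\mu_k)}\Bigg]_{j,k=1}^N .
\end{equation}

\begin{proof}
Let $I$ and $J$ have level at most $M$, with rapidities $\lambda$ and $\mu$. Put $\eta=M/L$ and $P=P_J-P_I$. If $P=0$, the matrix elements of $V_g$ and $V_g^0$ both vanish, so we assume $P\ne0$. We index the rapidities by their quantum numbers. We write $\xi=\xi_I$, and we set $\lambda_b=\xi^{-1}(2\pi b)$ also for $b\notin I$.

Since $\|\mu-\lambda\|_1\le4\pi\eta$, we have $\xi(\mu_b)=2\pi b+\O(\eta)$. Moreover $\xi'\asymp L$ on $\R$, and $\xi''=\O(L)$ in a complex strip. Hence, for $a,b\in I\cup J$,
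\[|\lambda_a-\lambda_b|\asymp|a-b|/L,\qquad \mu_b-\lambda_b=\O(\eta/L)\quad(b\in J).\]

\emph{Step 1: reduction to a determinant.} By translation invariance, $\langle\Psi_J,\sum_j\delta(x-x_j)\Psi_I\rangle$ is a multiple of $\e^{-iPx}$. Integrating it over $[0,L]$ against $g(x)$ and against $x$, we find
\begin{equation}\label{ff}
\langle\Psi_J,V_g\Psi_I\rangle=P\hat g_P\,\frac{\d}{\d\epsilon}\Big|_{\epsilon=0}\big\langle\Psi_J,\e^{-i\epsilon\sum x_j}\Psi_I\big\rangle,\qquad \hat g_P=\frac1L\int_0^L g\,\e^{-iPx}\d x .
\end{equation}
Here $|P\hat g_P|\le\|g'\|_{L^1}/L$. As $\e^{i\epsilon\sum x_j}\psi_\mu=\psi_{\mu+\epsilon}$, the scalar product is given by \eqref{slavnov}. For $a\in I$ and $b\in J$, define
\[\nu_b(t)=\frac{\xi(t)}{2\pi}-b,\qquad m_{ab}(t)=\theta'(t-\lambda_a)\Big(\frac{c\sin\pi\nu_b(t)}{t-\lambda_a}-\cos\pi\nu_b(t)\Big).\]
We have $\e^{-itL}\prod_{a}\frac{t-\lambda_a+ic}{t-\lambda_a-ic}=-\e^{-2\pi i\nu_b(t)}$. For $t_b=\mu_b+\epsilon$, formula \eqref{slavnov} therefore becomes
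\[\int_\Omega\overline{\psi_{\mu+\epsilon}}\,\psi_\lambda=\frac{c^{-N}\prod_{a,b}\big(c+i(t_b-\lambda_a)\big)\prod_b\e^{-i\pi\nu_b(t_b)}}{\prod_{a<a'}(\lambda_{a'}-\lambda_a)\prod_{b<b'}(\mu_{b'}-\mu_b)}\,\det\big[m_{ab}(t_b)\big].\]
At $\epsilon=0$ the prefactor is positive, because $2\pi\sum_b\nu_b(\mu_b)=\sum_{a,b}\theta(\mu_b-\lambda_a)$. For $J=I$ and $\epsilon=0$ the matrix is the Gaudin matrix $G=G_\lambda$ of \eqref{gaudin}, which gives the norms. Set $B(\epsilon)=G^{-1}[m_{ab}(\mu_b+\epsilon)]$. Orthogonality gives $\det B(0)=0$. The derivative in \eqref{ff} is thus $\mathcal W\cdot(\det B)'(0)$, with
\[\mathcal W=\frac{\prod_{a,b}|c+i(\mu_b-\lambda_a)|}{\prod_{a,a'}|c+i(\lambda_a-\lambda_{a'})|^{1/2}\prod_{b,b'}|c+i(\mu_b-\mu_{b'})|^{1/2}}\Big(\frac{\det G_\lambda}{\det G_\mu}\Big)^{1/2}=1+\O(\eta).\]
Indeed, the logarithm of the first factor is a sum of mixed second differences of $\log|c+it|$, and is $\O(\|\mu-\lambda\|_1^2)$. For the second factor, we use that $\|G^{-1}\|\le1/L$ and that the entries of $G_\mu-G_\lambda$ have total modulus $\O(L\eta)$.

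\emph{Step 2: the entries of $B$.} Write $G=\mathsf D-\mathsf K$ with $\mathsf D=\operatorname{diag}\xi'(\lambda_a)$ and $\mathsf K_{aa'}=\theta'(\lambda_a-\lambda_{a'})$. Then $G^{-1}=\mathsf D^{-1}+G^{-1}\mathsf K\mathsf D^{-1}$. Since $LG^{-1}$ is doubly stochastic, every vector $w$ satisfies
\begin{equation}\label{Ginv}
(G^{-1}w)_a=w_a/\xi'(\lambda_a)+\O(L^{-2}\|w\|_1).
\end{equation}
Let $\epsilon$ be complex with $|\epsilon|\le\eta/L$. Then $\nu_b(t_b)=\O(\eta)$, and
\[m_{ab}(t_b)=-\theta'(\lambda_b-\lambda_a)+\O\Big(\frac{L\eta}{|a-b|}\Big)\quad(a\ne b),\qquad m_{bb}(t_b)=G_{bb}+\O(L\eta^2).\]
Let $\mathcal C=I\cap J$. By \eqref{Ginv}, for $b\in\mathcal C$, $p\in J\setminus I$ and $a\ne b$,
\[B_{ab}=\O\Big(\frac\eta{|a-b|}+\frac{\eta\log L}L\Big),\qquad B_{bb}=1+\O(\eta^2\log L),\qquad B_{ap}=\O\Big(\frac\eta{|a-p|}+\frac1L\Big).\]
The matrix $R=B_{\mathcal C\mathcal C}-1$ has absolute row and column sums $\O(\eta\log L)$. Its trace and its squared Hilbert--Schmidt norm are $\O(L\eta^2\log L)$. So
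\[\det(1+R)=1+\O(M^2L^{-1}\log L).\]
We have $\det B=\pm\det(1+R)\det\Sigma$, where the Schur complement $\Sigma$ is indexed by $h\in I\setminus J$ and $p\in J\setminus I$. It satisfies
\begin{equation}\label{schur}
\Sigma_{hp}=B_{hp}-B_{h\mathcal C}(1+R)^{-1}B_{\mathcal Cp}=B_{hp}+\O(\eta^2\log L)=\O(\eta\,\kappa_{hp}),\qquad\kappa_{hp}=\frac1{|p-h|}+\frac1M .
\end{equation}

\emph{Step 3: the matrix elements.} Let $k=\#(J\setminus I)$. If $k\ge2$, the matrix element of $V_g^0$ vanishes, and Cauchy's estimate gives
\begin{equation}\label{many}
|\langle\Psi_J,V_g\Psi_I\rangle|\le\|g'\|_{L^1}\,\eta^{-1}(C\eta)^k\operatorname{per}[\kappa_{hp}],
\end{equation}
where $\operatorname{per}$ is the permanent.

If $k=1$, then $\Sigma(0)=0$, so $(\det B)'(0)=\pm\det(1+R(0))\,\Sigma'(0)$. By \eqref{schur} and Cauchy's estimate, $\Sigma'(0)=B'_{hp}(0)+\O(M\log L)$. Direct differentiation gives
\[m_{ap}'(\mu_p)=\frac{\xi'(\mu_p)}{\mu_p-\lambda_a}+\O\Big(\frac{L^2\eta}{|a-p|}+L\Big).\]
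Using \eqref{Ginv}, we obtain
\[\Sigma'(0)=\frac{\xi'(\mu_p)}{\xi'(\lambda_h)(\mu_p-\lambda_h)}+\O(M\log L)=\frac{LZ}{2\pi(p-h)}+\O(M\log L).\]
To see the last equality, note that $p$ and $h$ lie within distance $M$ of $\pm N/2$. If they lie on the same side, then $\xi'=LZ(1+\O(\eta))$ between $\lambda_h$ and $\mu_p$, by Lemma \ref{lem:bethe}(c). If they lie on opposite sides, both main terms are $\O(1)$.

Now $P=2\pi(p-h)/L$, and $\langle\Psi_J,V_g^0\Psi_I\rangle=\pm Z\hat g_P$. The sign is the same as above, namely that of the permutation which brings $p$ to the place of $h$. Hence, for $k=1$,
\begin{equation}\label{one}
|\langle\Psi_J,(V_g-V_g^0)\Psi_I\rangle|\le C\|g'\|_{L^1}\,M^2L^{-1}\log L\;\kappa_{hp}.
\end{equation}

\emph{Step 4: the operator norm.} A set of level at most $M$ differs from $I^0$ in $\O(\sqrt M)$ sites, all within distance $M$ of $\pm N/2$. Consider all sets which differ from $I^0$ in at most $r=C\sqrt M$ such sites. On them, define the matrix $\mathsf M$ by $\mathsf M_{JI}=\kappa_{hp}$ if $J=(I\setminus\{h\})\cup\{p\}$ with $p\notin I$, and by zero otherwise. If the constant in $r$ is large enough, the permanent in \eqref{many} is at most $(\mathsf M^k)_{JI}$.

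The part of $\mathsf M$ in which $h$ and $p$ are both in $I^0$, or both outside $I^0$, has row and column sums $\O(r\log L)$. The part with $h\in I^0$ and $p\notin I^0$ has at most $r^2$ nonzero entries in each row. Its columns have squared norm at most $\sum_{h\in I^0,\,p\notin I^0}\kappa_{hp}^2=\O(\log L)$, the sum being over the sites considered. By Cauchy--Schwarz, this part has norm $\O(r\sqrt{\log L})$, and the remaining part is its transpose. Thus $\|\mathsf M\|\le C\sqrt M\log L$. By \eqref{many} and \eqref{one}, the norm in the proposition is at most
\[C\|g'\|_{L^1}\Big(M^2L^{-1}\log L\,\|\mathsf M\|+\eta^{-1}\sum_{k\ge2}(C\eta\|\mathsf M\|)^k\Big),\]
which gives the result.
\end{proof}

\subsection{Kicks at the scale $\ell$}

From now on, $\ell$ and $\Lambda\asymp L^{1/(2n+1)}$ are as in Theorem \ref{thm2}, and $\delta>0$ is small in terms of $n$. The letter $A$ stands for $L^{C\delta}$, with an exponent $C$ which may change from line to line but does not depend on $\delta$.

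\begin{lemma}\label{lem:meso}
Let $g$ have mean zero, and suppose that $v=g'$ satisfies
\begin{equation}\label{meso}
\|v^{(k)}\|_{L^1}\le C_kA\ell^{-k}\quad(k\ge0),\qquad\alpha(v)\le A/\ell,\qquad\beta(v)\le A/\ell^3 .
\end{equation}
Let $\Phi$ be a unit vector of level at most $A\Lambda$, and let $|s|\le1$. Then $\e^{isV_g^0}\Phi$ has level at most $A\Lambda$ up to an error $\O(L^{-\infty})$, and
\[\|(\e^{isV_g}-\e^{isV^0_g})\Phi\|\le AL^{-1/21}.\]
\end{lemma}

\begin{proof}
Write $g=\sum g_k\e^{2\pi ikx/L}$. By \eqref{meso}, $|kg_k|\le A$, and the modes with $|k|>k_0=L^\delta\Lambda$ contribute $\O(L^{-\infty})$ to $V_g$ and $V_g^0$. In particular $\sum k^2|g_k|^2\le A\Lambda$.

The positive and the negative entries of $(I_j-I^0_j)_j$ form two partitions, of total size $|I|$. We use the boson--fermion correspondence \cite{MJD}. It identifies the span of all pairs of partitions with the Fock space of two commuting families of oscillators, $[\mathsf a_k,\mathsf a_{-k}]=[\mathsf b_k,\mathsf b_{-k}]=k$. The level becomes $\mathsf L=\sum_{k>0}(\mathsf a_{-k}\mathsf a_k+\mathsf b_{-k}\mathsf b_k)$. On vectors of level at most $N/8$, the operator $\dG(\e^{2\pi ikx/L})$, $0<|k|\le k_0$, acts as $\mathsf a_{-k}+\mathsf b_k$.

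Let $\mathsf V=Z\sum_{0<|k|\le k_0}g_k(\mathsf a_{-k}+\mathsf b_k)$. Conjugation by $\e^{is\mathsf V}$ shifts each oscillator by a scalar of size $\O(|kg_k|)$. Thus $\e^{-is\mathsf V}\mathsf L\,\e^{is\mathsf V}$ is the sum of $\mathsf L$, a constant $\O(A\Lambda)$, and a term linear in the oscillators. The linear term raises the level by at most $k_0$, and its norm on vectors of level at most $M$ is $\O((A\Lambda(M+k_0))^{1/2})$. It follows that $\|\mathsf L^p\e^{is\mathsf V}\Phi\|\le C_p(A\Lambda)^p$ for all $p$. The component of $\e^{is\mathsf V}\Phi$ with level above $L^\delta A\Lambda$ is therefore $\O(L^{-\infty})$, and this remains true after applying $\mathsf V$. Duhamel's formula transfers the bound to $\e^{isV_g^0}\Phi$.

By Duhamel's formula again, it remains to bound $(V_g-V_g^0)\Phi'$ for unit vectors $\Phi'$ of level at most $A\Lambda$. Take $M=L^{1/21}\Lambda\le CL^{8/21}$. By Proposition \ref{prop:boson}, the component of level at most $M$ has norm at most $AL^{-1/21}$. The component of $V_g^0\Phi'$ with level above $M$ is $\O(L^{-\infty})$. Up to $\O(L^{-\infty})$, the vector $V_g\Phi'$ has momentum at most $A/\ell$ in absolute value. By Lemma \ref{lem:bethe}(a), its component with level above $M$ has energy at least $M/(CL)$. Lemma \ref{lem:kick} with $\varepsilon=A/\ell$ bounds this component by $A\Lambda/M=AL^{-1/21}$.
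\end{proof}

\section{Asymptotics for the largest rapidities}\label{sec5}

We now prove Theorem \ref{thm2}. Fix a smooth real function $w$ which vanishes on $(-\infty,-R]$ and is constant on $[R,\infty)$, and set
\[f(\lambda)=w\big(Z\ell(\lambda-\lambda_F)\big),\qquad u(x)=g_L'(x)-b_L=-\frac{W_L(x/\ell)}{Z\ell}.\]
The random variable $\sum_jw(s_j)$ has the same law as the observable $\Q_f(u)$ in the state $\Psi_0$. We will show that
\begin{equation}\label{goal}
\lim_{L\to\infty}\langle\Psi_0,\e^{i\Q_f(u)}\Psi_0\rangle=\det\big(1+(\e^{iw}-1)\mathcal K|_{[-R,\infty)}\big)=\mathbb E\,\e^{i\sum_jw(\zeta_j)} .
\end{equation}
We abbreviate $\mathsf P=\mathsf P_{L^\delta\Lambda}$. By Lemma \ref{lem:bethe}(a), vectors in the range of $\mathsf P$ have energy at most $CL^\delta/\ell$.

\subsection{Profiles which stay below the edge}

\begin{lemma}\label{lem:below}
Let $0<\Delta\le C$ and $X\le CL$, with $B:=X\Delta\ge L^\delta$. Let $\tilde u$ be a profile which is constant outside an arc of length $CX$ (possibly the whole circle), and which satisfies
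\[-C\Delta\le\tilde u\le-\Delta,\qquad|\tilde u^{(k)}|\le C\Delta X^{-k}\quad(k=1,2,3).\]
If $|\tilde f|\le C$ and $\tilde f=0$ on $(-\infty,\lambda_F-\Delta/4]$, then
\[\|\Q_{\tilde f}(\tilde u)\Pi_E\|\le CB^{-1/10},\qquad E=\Delta B^{-3/5}.\]
\end{lemma}

\begin{proof}
Let $f_1$ increase smoothly from $0$ to $1$ on $[\lambda_F-\frac\Delta2,\lambda_F-\frac\Delta4]$, with $f_1^{(k)}=\O(\Delta^{-k})$. We have $|\tilde f|\le Cf_1$, and $\Q_{\tilde f}(\tilde u)$ and $\Q_{f_1}(\tilde u)$ are diagonal in the same basis. So it suffices to treat $f_1$.

Take $r=B^{1/5}/\Delta$, so that $1\le r=XB^{-4/5}<L$. Take $h=C_1\Delta B^{-4/5}$, with $C_1$ such that $\tilde u$ varies by less than $h$ on arcs of length $r$. We apply Corollary \ref{cor:slice} with all $h_i=h$, and with the heights $t_i=\min\tilde u+5(i-1)h\le\max\tilde u$. It expresses $\Q_{f_1}(\tilde u)$ as a signed sum of $\O(B^{4/5})$ operators $\Q_{f_1}(u_i)$. Each profile $u_i$ has oscillation $\O(h)$, and $u_i\le-\frac34\Delta$.

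Let $v_i=u_i-\bar u_i=g_i'$. We have $v_i^{(k)}=\O(hr^{-k})$ for $0\le k\le3$, and $v_i=\O(hX/L)$ outside the given arc. If $\sigma_i$ is the number of unit arcs which meet the support of $v_i'$, then
\[\alpha(v_i)\le Ch^2X\le CE,\qquad\beta(v_i)\le C(h/r)^2\sigma_i\le C(\Delta/X)^2\sigma_i .\]
Each unit arc is counted for a bounded number of $i$, so $\sum\sigma_i\le CX$. We set $\varepsilon_i=CE+\beta(v_i)^{1/3}$, which is less than $1$.

The function $f_1(\cdot+\bar u_i)$ vanishes below $\lambda_F+\Delta/4$. The number of rapidities above this point is an integer, and is at most $C\E/\Delta$ by Lemma \ref{lem:bethe}(b). It is therefore at most $(C\E/\Delta)^{3/2}$. Lemma \ref{lem:kick} now gives $\|\Q_{f_1}(u_i)\Pi_E\|\le C(\varepsilon_i/\Delta)^{3/2}$. By Cauchy--Schwarz,
\[\sum_i\Big(\frac{\varepsilon_i}\Delta\Big)^{3/2}\le CB^{4/5}B^{-9/10}+\frac{C}{\Delta^{1/2}X}\big(B^{4/5}X\big)^{1/2}\le CB^{-1/10}.\qedhere\]
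\end{proof}

\subsection{Reduction to a neighborhood of the maximum}

Let $R_0=L^{6\delta}$, and set
\[\Delta_k=2^kR_0^{2n}/\ell,\qquad X_k=2^{k/(2n)}R_0\,\ell\]
for those $k\ge0$ with $\Delta_k\le\max|u|$. By \eqref{hyp}, $\max|u|\asymp1$ and $u\le C/\ell$. At the points where $|u|\asymp\Delta_k$, we have $|x|\asymp X_k$ and $u^{(j)}=\O(\Delta_kX_k^{-j})$.

We may thus apply Corollary \ref{cor:slice} to $f$ and $u$, with $r=L^\delta\ell\ll X_0$, with the heights $-\Delta_k$, and with $h=\Delta_k/10$ at the height $-\Delta_k$. Denote by $u_0$ the first profile on the right of \eqref{slice}. It is $u$ with a floor near $-\Delta_0$. Every other profile in \eqref{slice} satisfies the assumptions of Lemma \ref{lem:below} with $\Delta=\frac45\Delta_k$ and $X=X_k$, and there are two of them for each $k$. For these parameters,
\[B\asymp(X_k/\ell)^{2n+1},\qquad\Delta B^{-3/5}\asymp\frac{(X_k/\ell)^{(4n-3)/5}}\ell\ge\frac{L^{6\delta/5}}\ell .\]
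The lemma therefore applies to the range of $\mathsf P$. Summing the bounds over $k$, we obtain
\begin{equation}\label{red1}
\|(\Q_f(u)-\Q_f(u_0))\mathsf P\|\to0 .
\end{equation}

\subsection{Comparison with free fermions}

The profile $u_0$ equals $u$ for $|x|\le X_0/C$. For $|x|\ge CX_0$ it equals a constant in $[-1.2\Delta_0,-1.1\Delta_0]$. As $X_0\ll L$, we have $\bar u_0\le-\Delta_0$, and $v=u_0-\bar u_0$ satisfies \eqref{meso}. Let $g$ be the primitive of $v$ with mean zero, and define
\[Q=Q_{f(\cdot+\bar u_0)},\qquad Q^0\Psi_I=\sum_jw(p_{I_j}+Z\ell\bar u_0)\,\Psi_I,\qquad p_a=\frac{2\pi}\Lambda\Big(a-\frac N2\Big).\]
The function $f(\cdot+\bar u_0)$ vanishes below $\lambda_F+\Delta_0/2$. Hence $|Q|\le C\ell\,\E$ by Lemma \ref{lem:bethe}(b).

Let $|I|\le A\Lambda$. By Lemma \ref{lem:bethe}(c), an index $j$ can contribute to the eigenvalue of $Q$ or of $Q^0$ only if $I_j\ge N/2+\Lambda$. There are at most $A$ such indices. For each of them $I_j\le N/2+A\Lambda$, and Lemma \ref{lem:bethe}(c) gives
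\[Z\ell(\lambda_j-\lambda_F)=p_{I_j}+\O(\ell/L+A/\ell).\]
So on vectors of level at most $A\Lambda$,
\begin{equation}\label{QQ}
\|Q^0\|\le A,\qquad\|Q-Q^0\|\le A/\Lambda .
\end{equation}

Let $\Phi$ be a unit vector in the range of $\mathsf P$. By Lemma \ref{lem:meso}, there is $\Phi'$ of level at most $A\Lambda$ such that $\Phi'=U_g^0\Phi+\O(L^{-\infty})$ and $\|U_g\Phi-\Phi'\|\le AL^{-1/21}$. By Lemmas \ref{lem:kick} and \ref{lem:bethe}(a), $\|(\ell\E)^{3/2}(U_g\Phi-\Phi')\|\le A$. Interpolation between these two bounds gives
\[\|Q(U_g\Phi-\Phi')\|\le C\|\ell\,\E(U_g\Phi-\Phi')\|\le AL^{-1/63}.\]
We then replace $Q\Phi'$ by $Q^0\Phi'$ using \eqref{QQ}, and we apply Lemma \ref{lem:meso} with $s=-1$ to $Q^0\Phi'$. For $\delta$ small enough, this yields
\begin{equation}\label{red2}
\|(\Q_f(u_0)-U_g^{0*}Q^0U_g^0)\mathsf P\|\le A\big(L^{-1/63}+\Lambda^{-1}\big)\to0 .
\end{equation}

We rescale the one-particle space to $L^2(-\Lambda/2,\Lambda/2)\subset L^2(\R)$, in such a way that $e_a$ becomes $\Lambda^{-1/2}\e^{ip_ax}$. These are the eigenfunctions of $\hat p_L=-i\,\d/\d x$ with antiperiodic boundary conditions. Then $U_g^{0*}Q^0U_g^0=\dG(y_L)$, where
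\[y_L=w(\hat p_L-\widetilde W_L),\qquad\widetilde W_L(x)=-Z\ell\,u_0(\ell x).\]
Combining \eqref{red1} and \eqref{red2}, we arrive at
\begin{equation}\label{red}
\|(\Q_f(u)-\dG(y_L))\mathsf P\|\to0 .
\end{equation}

\subsection{Convergence to the Fredholm determinant}

Let $\gamma_L$ be the projection onto the span of the $e_a$ with $a\in I^0$, that is, with $-2\pi N/\Lambda<p_a<0$. Let $\vartheta_L=\mathbf 1_{[-R,\infty)}(\hat p_L-\widetilde W_L)$ and $T_L=\vartheta_L\gamma_L$. Note that $y_L=y_L\vartheta_L=\vartheta_Ly_L$. On $L^2(\R)$, with $\hat p=-i\,\d/\d x$, we define
\[\gamma=\mathbf 1_{(-\infty,0)}(\hat p),\qquad\vartheta=\mathbf 1_{[-R,\infty)}(\hat p-W),\qquad y=w(\hat p-W),\qquad T=\vartheta\gamma .\]
The generalized eigenfunctions of $\hat p-W$ are $(2\pi)^{-1/2}\e^{i(\sigma x+\int_0^xW)}$. In this spectral representation, $\gamma$ has the kernel $\int_{-\infty}^0\varphi(\sigma-p)\varphi(\sigma'-p)\,\d p=K(\sigma,\sigma')$.

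\begin{lemma}\label{lem:HS}
The operators $\gamma_L,\vartheta_L,y_L,\e^{iy_L}$ converge strongly to $\gamma,\vartheta,y,\e^{iy}$, and $T_L\to T$ in Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
The space $C_c^\infty(\R)$ is a core for $\hat p$ and for $\hat p-W$, and $\widetilde W_L\to W$ locally uniformly. This gives strong resolvent convergence. The first statement follows, because the limit operators have no eigenvalues. For the second statement, it then suffices to prove that $\|T_L\|_2\to\|T\|_2<\infty$.

The eigenvalues $\sigma$ of $\hat p_L-\widetilde W_L$ form a lattice with spacing $2\pi/\Lambda$, and
\[\|T_L\|_2^2=\Big(\frac{2\pi}\Lambda\Big)^2\sum_{\sigma\ge-R}\ \sum_{a\in I^0}|\varphi_L(\sigma-p_a)|^2,\qquad\varphi_L(s)=\frac1{2\pi}\int_{-\Lambda/2}^{\Lambda/2}\e^{i\left(sx+\int_0^x\widetilde W_L\right)}\d x .\]
For the values $s=\sigma-p_a\ge-R$ which occur here, the integrand is periodic. We have
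\[s+\widetilde W_L(x)\ge C^{-1}\big(1+|s|+\min(|x|,R_0)^{2n}\big)\]
outside a fixed compact set of $x$, and for all $x$ if $s$ is large. The derivatives of $\widetilde W_L$ obey the bounds in \eqref{hyp} and vanish for $|x|\ge CR_0$.

We integrate by parts twice, after splitting off the compact set with a smooth cutoff if $s$ is bounded. The new integrand is $\O((1+|s|)^{-2}(1+|x|)^{-2})$. Hence $\varphi_L(s)=\O((1+|s|)^{-2})$, and $\varphi_L(s_L)\to\varphi(s)$ if $s_L\to s$. By dominated convergence, $\|T_L\|_2^2\to\int_{-R}^\infty K(\sigma,\sigma)\,\d\sigma=\|T\|_2^2$.
\end{proof}

To use \eqref{red}, we need an approximate evolution which stays in the range of $\mathsf P$. Let $\chi_L$ be the spectral projection of $\hat p_L$ on $[-L^{\delta/3},L^{\delta/3}]$, which tends strongly to $1$. For $0\le s\le1$, set
\[\tilde y_L=\chi_Ly_L\chi_L,\qquad\Phi_s=\e^{is\,\dG(\tilde y_L)}\Psi_0,\qquad Y_s=\e^{is\tilde y_L}\gamma_L .\]
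The vector $\Phi_s$ is the Slater determinant of the range of $Y_s$. By Lemma \ref{lem:HS}, $\tilde y_L\gamma_L=\chi_Ly_LT_L\chi_L$ converges in Hilbert--Schmidt norm. So does
\[Y_s-\gamma_L=i\int_0^s\e^{it\tilde y_L}\,\tilde y_L\gamma_L\,\d t,\]
with bounds uniform in $s$.

In the state $\Phi_s$, the number of quantum numbers outside $I^0$ is a sum of independent Bernoulli variables \cite{HKPV}. Its mean is $\|(1-\gamma_L)Y_s\|_2^2=\O(1)$, so it exceeds $L^{\delta/3}$ with probability $\O(L^{-\infty})$. All differences between $I$ and $I^0$ lie within distance $L^{\delta/3}\Lambda$ of $N/2$. Therefore $(1-\mathsf P)\Phi_s=\O(L^{-\infty})$. The operators $\Q_f(u)$ and $\dG(y_L)$ have norm $\O(N)$, so \eqref{red} gives
\begin{equation}\label{d1}
\sup_{0\le s\le1}\|(\Q_f(u)-\dG(y_L))\Phi_s\|\to0 .
\end{equation}

Next, the operators
\[\vartheta_LY_s=T_L+\vartheta_L(Y_s-\gamma_L),\qquad\vartheta_L\chi_LY_s=T_L\chi_L+\vartheta_L\chi_L(Y_s-\gamma_L)\]
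have the same limit in Hilbert--Schmidt norm. It follows that, for each $s$ and with a bound uniform in $s$,
\begin{equation}\label{d2}
\|\dG(y_L-\tilde y_L)\Phi_s\|^2\le\big|\operatorname{Tr}Y_s^*(y_L-\tilde y_L)Y_s\big|^2+\|(y_L-\tilde y_L)Y_s\|_2^2\to0 .
\end{equation}
By \eqref{d1}, \eqref{d2} and Duhamel's formula, both $\e^{i\Q_f(u)}\Psi_0$ and $\e^{i\dG(y_L)}\Psi_0$ equal $\Phi_1+o(1)$. Finally, Lemma \ref{lem:HS} and the continuity of Fredholm determinants in trace norm give
\[\langle\Psi_0,\e^{i\dG(y_L)}\Psi_0\rangle=\det\big(1+T_L^*(\e^{iy_L}-1)T_L\big)\longrightarrow\det\big(1+T^*(\e^{iy}-1)T\big).\]
The last determinant is the one in \eqref{goal}, which is now proved.

The admissible functions $w$ form a vector space. Thus \eqref{goal} gives the joint convergence in distribution of any finite number of sums $\sum_jw(s_j)$. The limit process has no point at a prescribed location, almost surely. Approximating $\mathbf 1_{(s,\infty)}$ from above and from below, we obtain the joint convergence of the numbers $\#\{j:s_j>s\}$ for finitely many $s$. This proves the convergence of $(s_1,\dots,s_k)$, and shows that $\mathbb E(1-\varrho)^{\#\{j:s_j>s\}}\to F(s;\varrho)$. Together with \eqref{ccg}, this completes the proof of Theorem \ref{thm2}, and hence of Theorem \ref{thm1}.\qed

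\end{document}
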